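\documentclass{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\ones}{\mathbf 1}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\spanset}{span}
\DeclareMathOperator{\Tr}{Tr}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}

\begin{document}

\title{Eigenpolytope Universality for Cubic Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which polytopes are eigenpolytopes of unweighted graphs. Up to affine equivalence, they are the polytopes whose vertex coordinates are totally real algebraic numbers. Each such polytope of positive dimension already arises from the second Laplacian eigenvalue of a connected cubic graph, and for a rational polytope the graph can be found in polynomial time. Babecki and Shiroma had proved universality for weighted complete graphs. The key step is to copy the eigenspaces of an integer matrix, exactly and in order, to the bottom of the spectrum of a cubic graph. As an application, three problems on graphical designs that were known to be hard for weighted graphs are shown to be hard for unweighted cubic graphs.
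\end{abstract}
\maketitle

\section{Introduction}

An eigenspace of a graph Laplacian places the vertices of the graph in Euclidean space, and the convex hull of the resulting points is an \emph{eigenpolytope} \cite{God78}. For unweighted graphs, these polytopes have mostly been studied in the presence of strong regularity or symmetry \cite{God98,Win}. They also govern \emph{graphical designs} \cite{Ste}, the graph analogues of quadrature rules, through Gale duality \cite{BT}. Babecki and Shiroma \cite[Theorem 3.2]{BS} proved that any polytope is affinely equivalent to an eigenpolytope of a positively weighted graph, which can be computed in polynomial time when the polytope is rational. Their graph is complete, and the polytope is encoded in its edge weights. They also found a quadrilateral that no unweighted graph on four vertices realizes \cite[Example 3.5]{BS}. This leaves open what unweighted graphs can do when more vertices are allowed. We answer this question, and show that degree three and the second eigenvalue are always enough.

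Our contributions are the following.
\begin{itemize}
\item A polytope of positive dimension is an eigenpolytope of an unweighted graph, up to affine equivalence, if and only if it can be given totally real algebraic coordinates. In that case it comes from the second Laplacian eigenvalue of a connected cubic graph, which is computable in polynomial time for rational input. Any finite list of such polytopes can be assigned to the lowest nonzero eigenvalues of one cubic graph (Theorem~\ref{thm:main}). One may instead ask for any degree $r\ge3$ and arbitrarily large girth (Corollary~\ref{cor:girth}).
\item The eigenspaces of any symmetric integer matrix with zero row sums reappear as the lowest eigenspaces of a cubic graph, with the same polytopes (Theorem~\ref{thm:transfer}). The proof uses cubic gadgets with arbitrarily many ports in which all pairs of ports are spectrally alike (Lemma~\ref{lem:balanced}).
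\item The NP-hardness and \#P-hardness results of \cite{BS} for graphical designs hold for unweighted cubic graphs (Theorem~\ref{thm:hard}).
\end{itemize}
To our knowledge, no universality theorem for eigenpolytopes was previously available for unweighted graphs or for graphs of bounded degree. Unlike \cite{BS}, we use more graph vertices than the polytope has, and this cannot be avoided (Remark~\ref{rem:sharp}).

Section~\ref{sec:defs} fixes notation and identifies the arithmetic obstruction. Section~\ref{sec:matrices} encodes polytopes in integer matrices. Section~\ref{sec:gadgets} builds the gadgets, and Section~\ref{sec:transfer} uses them to turn matrices into cubic graphs. Section~\ref{sec:main} proves the universality theorem and compares it with earlier work. Graphical designs are treated in Section~\ref{sec:complexity}.

\section{Eigenpolytopes and Totally Real Numbers}\label{sec:defs}

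Graphs are finite and simple, and they are unweighted unless we say otherwise. For a connected graph $G$, possibly with positive edge weights, let $0=\lambda_1<\lambda_2<\cdots$ be the \emph{distinct} eigenvalues of its combinatorial Laplacian, with eigenspaces $\Lambda_1=\spanset\{\ones\},\Lambda_2,\ldots$. Here $\ones$ is the all-ones vector, and $J$ will denote the all-ones matrix. A cubic graph with adjacency matrix $A$ has Laplacian $3I-A$, so $\Lambda_k$ is also the eigenspace of its $k$-th largest distinct adjacency eigenvalue. Polynomial time refers to the binary encoding of the input.

\begin{definition}
Let $W\subseteq\RR^N$ be a nonzero subspace, and choose a matrix whose rows are a basis of $W$. We write $P(W)$ for the convex hull of its columns. We call $W$ \emph{clean} if each vertex of $P(W)$ occurs as exactly one column and all other columns lie in the interior of $P(W)$. The \emph{eigenpolytopes} of a graph are the polytopes $P(W)$ for which $W$ is a sum of eigenspaces, and $P(\Lambda_2)$ is its \emph{Fiedler polytope}.
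\end{definition}

A change of basis changes $P(W)$ by a linear isomorphism and does not affect cleanness. We write $\simeq$ for affine equivalence. If $W\perp\ones$, then the columns span $\RR^{\dim W}$ and sum to zero, so the origin is in the interior of $P(W)$.

\begin{definition}
An algebraic number is \emph{totally real} if all its conjugates over $\QQ$ are real. A polytope is \emph{totally real} if it is affinely equivalent to one whose vertex coordinates are all totally real.
\end{definition}

Totally real numbers form a field, and finitely many of them generate a number field all of whose complex embeddings are real. Rational polytopes are totally real.

\begin{lemma}\label{lem:necessary}
Every eigenpolytope of a graph with rational edge weights is totally real.
\end{lemma}

\begin{proof}
The Laplacian is rational and symmetric. Every conjugate of an eigenvalue $\lambda$ is again an eigenvalue, and is therefore real. The eigenspace of $\lambda$ has a basis with entries in $\QQ(\lambda)$.
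\end{proof}

\begin{example}\label{ex:trapezoid}
Our running example is the trapezoid
\[Q_s=\conv\{(0,0),(1,0),(0,1),(1,s)\},\qquad s>0.\]
Up to scale, its vertices have the single affine dependence $(s,-1,-s,1)$. So $Q_s$ is affinely equivalent to a polytope with coordinates in a field $K\subseteq\RR$ if and only if $s\in K$. By Lemma~\ref{lem:necessary}, no unweighted graph has $Q_{\sqrt[3]{2}}$ as an eigenpolytope. The quadrilateral of \cite[Example 3.5]{BS} is $Q_2$.
\end{example}

\section{Integer Matrices From Polytopes}\label{sec:matrices}

Let $B$ be a real symmetric $N\times N$ matrix with $N\ge2$ and $B\ones=0$. We write $\theta_2<\theta_3<\cdots$ for the distinct eigenvalues of the restriction of $B$ to $\ones^\perp$, and $W_2,W_3,\ldots\subseteq\ones^\perp$ for the eigenspaces of this restriction. In this section we realize polytopes as $P(W_k)$ for integer matrices $B$. Both constructions add points to the interior of the polytope.

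For rational polytopes, the entries of $B$ must be polynomially bounded in absolute value, because they will later count edges. We arrange this by the standard device of processing large coefficients one binary digit at a time.

\begin{lemma}\label{lem:rational}
Given a finite set $\mathcal V\subset\QQ^d$ such that $P=\conv(\mathcal V)$ has positive dimension, one can compute in polynomial time a symmetric integer matrix $B$ with $B\ones=0$ such that $W_2$ is clean and $P(W_2)\simeq P$. The absolute values of the entries of $B$ are bounded by a polynomial in the size of $\mathcal V$.
\end{lemma}

\begin{proof}
By Gaussian elimination and linear programming \cite{Sch}, we may assume that $P$ is full dimensional and that $\mathcal V=\{v_1,\ldots,v_n\}$ is its vertex set. We may also compute an integer basis of the space of affine dependences
\[\Big\{a\in\RR^n:\ \sum_i a_i=0,\ \sum_i a_iv_i=0\Big\}.\]
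We now list some further points, together with affine relations among the listed points. The first is the centroid $o$, an interior point, with the relation
\begin{equation}\label{eq:centroid}
n\,o=v_1+\cdots+v_n.
\end{equation}
For each basis vector $a$, put $a_i'=a_i+\max_j|a_j|\ge0$ and write $a_i'=\sum_{t=0}^{b-1}\varepsilon_{it}2^t$ with $\varepsilon_{it}\in\{0,1\}$. Let $z_0$ be another name for $o$, and add new points $z_1,\ldots,z_b$ defined by
\begin{equation}\label{eq:digits}
2n\,z_{t+1}=n\,z_t+\sum_{i=1}^n\big(\varepsilon_{it}v_i+(1-\varepsilon_{it})o\big),\qquad 0\le t<b.
\end{equation}
By induction, each $z_{t+1}$ is the midpoint of an interior point and a point of $P$, so it is interior. Relations \eqref{eq:centroid} and \eqref{eq:digits}, together with $\sum_i a_i=0$, give
\begin{equation}\label{eq:unroll}
z_b-o=\frac1{n2^b}\sum_i a_i'(v_i-o)=\frac1{n2^b}\sum_i a_iv_i .
\end{equation}
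The right side vanishes, and we record $z_b=o$ as one more relation.

Let $v_1,\ldots,v_N$ be the full list of points, with repetitions, and let $C$ be the matrix whose rows are the coefficient vectors of the recorded relations. It has polynomially many rows and columns, and its entries are integers of absolute value at most $2n$. We claim that
\[\ker C=\{(\psi(v_1),\ldots,\psi(v_N)):\ \psi\colon\RR^d\to\RR\text{ affine}\}.\]
The inclusion $\supseteq$ holds because all the relations are affine. Conversely, let $x\in\ker C$. The calculation \eqref{eq:unroll}, applied to the entries of $x$, shows that $\sum_{i\le n}a_ix_i=0$ for every basis vector $a$. Hence there is an affine $\psi$ with $x_i=\psi(v_i)$ for $i\le n$. Relations \eqref{eq:centroid} and \eqref{eq:digits} then force $x_i=\psi(v_i)$ for all $i$.

The matrix $B=C^\top C$ is positive semidefinite with kernel $\ker C\ni\ones$. Thus $W_2=\ker C\cap\ones^\perp$. A basis of this space is given by the rows of the matrix with columns $v_i-\frac1N\sum_{j\le N}v_j$. So $P(W_2)$ is a translate of $P$, and $W_2$ is clean.
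\end{proof}

For irrational polytopes there is a new constraint: the Galois conjugates of an eigenspace must be mutually orthogonal. We choose the interior points so that they are. The use of trace forms to produce rational symmetric matrices is classical; see \cite{Kra,Est}.

\begin{lemma}\label{lem:algebraic}
Let $P_2,\ldots,P_m$ be totally real polytopes of positive dimension. There is a symmetric integer matrix $B$ with $B\ones=0$ such that $W_k$ is clean and $P(W_k)\simeq P_k$ for $2\le k\le m$.
\end{lemma}

\begin{proof}
We first treat one polytope $P$. After a coordinate projection and a translation, $P\subset\RR^d$ is full dimensional, and its vertices $v_1,\ldots,v_n$ sum to zero and lie in $K^d$ for a totally real number field $K\subset\RR$. Let $\sigma_1=\mathrm{id},\sigma_2,\ldots,\sigma_e$ be the embeddings of $K$, and let $\omega_1,\ldots,\omega_e$ be a $\QQ$-basis of $K$. The real matrix $(\sigma_i(\omega_j))$ is invertible, so $(\sigma_1,\ldots,\sigma_e)$ maps $K$ onto a dense subset of $\RR^e$. We can therefore choose $\alpha\in K$ in any prescribed open interval of negative numbers, with $\sigma_i(\alpha)>0$ for all $i\ge2$.

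For $v=\sum_j\omega_jv^{(j)}\in K^d$ with $v^{(j)}\in\QQ^d$, let $\hat v\in\QQ^{de}$ be obtained by stacking the $v^{(j)}$. Let $\Omega$ be the block matrix with blocks $\sigma_i(\omega_j)I_d$, so that $\Omega\hat v$ is the stack of $\sigma_1(v),\ldots,\sigma_e(v)$. Let $\Theta$ be block diagonal with blocks $\sigma_i(\alpha)I_d$. The matrices $\Omega^\top\Omega$ and $\Omega^\top\Theta\Omega$ are rational, since their blocks are $\Tr(\omega_i\omega_j)I_d$ and $\Tr(\alpha\omega_i\omega_j)I_d$. The first is positive definite.

For a large integer $c$, the rational matrix $c(\Omega^\top\Omega)^{-1}-\sum_{i\le n}\hat v_i\hat v_i^\top$ is positive definite. Diagonalizing it by congruence over $\QQ$, we write it as $\sum_j2r_j\hat w_j\hat w_j^\top$ with rational $r_j>0$ and $w_j\in K^d$. Choose a positive integer $t$ such that every $r_jt^2$ is an integer and every $\pm w_j/t$ is interior to $P$. Append $r_jt^2$ copies of each of $w_j/t$ and $-w_j/t$ to the list of vertices, obtaining $v_1,\ldots,v_N$. Then $\hat V=[\hat v_1\cdots\hat v_N]$ satisfies
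\[\hat V\ones=0,\qquad \hat V\hat V^\top=c(\Omega^\top\Omega)^{-1}.\]
Hence $U=\Omega\hat V$ satisfies $UU^\top=cI$. The matrix
\[B_P=c^{-1}U^\top\Theta U=c^{-1}\hat V^\top(\Omega^\top\Theta\Omega)\hat V\]
is rational and symmetric, and $B_P\ones=0$. It vanishes on $\ker U$, and $B_PU^\top=U^\top\Theta$. So $\alpha$ is its only negative eigenvalue, and the first $d$ rows of $U$ are a basis of the $\alpha$-eigenspace. These rows form the matrix $[v_1\cdots v_N]$.

Now carry this out for each $P_k$, choosing the negative eigenvalues so that $\alpha_2<\cdots<\alpha_m<0$. Let $B$ be a positive multiple of $B_{P_2}\oplus\cdots\oplus B_{P_m}$ with integer entries. Then $W_k$ is the $\alpha_k$-eigenspace of $B_{P_k}$, padded with zeros. The padding only adds columns at the origin, which is interior.
\end{proof}

\begin{example}
For $Q_2$ no extra points are needed. With $a=(2,-1,-2,1)^\top$, the matrix $B=aa^\top$ has $W_2=\{\ones,a\}^\perp$, and $P(W_2)\simeq Q_2$.
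\end{example}

\section{Balanced Gadgets}\label{sec:gadgets}

A familiar way to lower degrees is to replace each vertex by a cycle or a tree, as in the replacement product \cite{RVW}. This controls eigenvalues through inequalities, but it does not preserve eigenspaces in general, because some pairs of attachment points are closer together than others. In this section we build replacements that have no such bias.

For a connected graph $X$, let $A_X$ be its adjacency matrix, $\rho(X)$ its spectral radius, and $|X|$ its number of vertices. For $z>\rho(X)$, the resolvent
\[R_X(z)=(zI-A_X)^{-1}=\sum_{j\ge0}z^{-j-1}A_X^j\]
is positive definite and has positive entries. For $x\ne0$, the function $x^\top R_X(z)x$ decreases strictly to $0$ as $z\to\infty$.

\begin{definition}
A \emph{$k$-gadget} is a connected graph $X$ in which $k\ge1$ pairwise nonadjacent vertices, the \emph{ports}, have degree two and all other vertices have degree three. Its \emph{response} $F_X(z)$ is the principal submatrix of $R_X(z)$ on the ports. The gadget is \emph{balanced} if $F_X(z)\in\spanset\{I,J\}$ for all $z>\rho(X)$.
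\end{definition}

The entries of $F_X$ are rational functions, so it is enough to check balance for large $z$. To \emph{join} two ports is to add an edge between them, after which they are no longer ports. Joining ports keeps a graph simple.

\begin{lemma}\label{lem:glue}
Let a connected graph $X$ be obtained from disjoint gadgets by joining pairs of ports, and let $z>\rho(X)$. Let $F$ be the block diagonal matrix of the responses of these gadgets at $z$, and let $\Pi$ be the adjacency matrix of the new edges, both indexed by all the original ports. Then $F^{-1}-\Pi$ is positive definite, and its inverse is the principal submatrix of $R_X(z)$ on the original ports. For large $z$, this inverse equals $\sum_{j\ge0}F(\Pi F)^j$.
\end{lemma}

\begin{proof}
The inverse of a principal submatrix of $(zI-A)^{-1}$ is the Schur complement of $zI-A$ onto the same index set. For the disjoint union and its ports, this Schur complement is $F^{-1}$. The new edges change only the port block of $zI-A$, from which they subtract $\Pi$. Schur complements of positive definite matrices are positive definite. The series converges for large $z$ because $F\to0$.
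\end{proof}

We need one fixed $1$-gadget. Take the prism with triangles $c_1c_2c_3$ and $c_1'c_2'c_3'$ and edges $c_ic_i'$, and subdivide the edge $c_1c_2$. We call this seven-vertex gadget the \emph{cap}, and we call $c_3'$ its \emph{tip}. To cap a port is to join it to the port of a new cap.

Capping one port of a balanced $k$-gadget, $k\ge2$, gives a balanced $(k-1)$-gadget. Indeed, the matrices $F$ and $\Pi$ of Lemma~\ref{lem:glue} are invariant under all permutations of the other $k-1$ ports. So the new response is invariant as well, and lies in $\spanset\{I,J\}$.

\begin{example}\label{ex:petersen}
Subdivide the five spokes of the Petersen graph. The result has vertices $a_i,b_i,p_i$ and edges $a_ia_{i+1}$, $b_ib_{i+2}$, $p_ia_i$, $p_ib_i$ for $i\in\ZZ/5\ZZ$. It is a $5$-gadget with ports $p_i$. The shift $i\mapsto i+1$ and the map $(a_i,b_i,p_i)\mapsto(b_{2i},a_{2i},p_{2i})$ are automorphisms. They generate a group that acts $2$-transitively on the ports, so the gadget is balanced.
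\end{example}

Projective planes let us increase the number of ports.

\begin{lemma}\label{lem:plane}
Let $q$ be a prime power and $X$ a balanced $(q+2)$-gadget. There is a balanced $(q^2+q+1)$-gadget with $(q^2+q+1)(2|X|+7)$ vertices.
\end{lemma}

\begin{proof}
Let $X'$ be $X$ with one port capped. In the projective plane of order $q$, take a copy $X_p$ of $X$ for each point $p$ and a copy $X'_\ell$ of $X'$ for each line $\ell$. For each incident pair $(p,\ell)$, join an unused port of $X_p$ to an unused port of $X'_\ell$. The incidence graph is connected and $(q+1)$-regular. So the result is a gadget $Y$ of the stated size, with one remaining port in each $X_p$.

Let $u$ be a real function on the points with sum zero, and put $\bar u(\ell)=\sum_{p\in\ell}u(p)$. Two distinct points lie on exactly one line, so $\sum_{\ell\ni p}\bar u(\ell)=q\,u(p)$. For $\gamma\in\RR^5$, define a vector $x_\gamma(u)$ on the original ports by giving it the value
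\[\begin{array}{ll}
\gamma_1u(p)&\text{at the remaining port of }X_p,\\
\gamma_2u(p)+\gamma_3\bar u(\ell)&\text{at the port of $X_p$ joined to }X'_\ell,\\
\gamma_4u(p)+\gamma_5\bar u(\ell)&\text{at the port of $X'_\ell$ joined to }X_p.
\end{array}\]
The sum of $x_\gamma(u)$ over the ports of $X_p$ is $(\gamma_1+(q+1)\gamma_2+q\gamma_3)u(p)$. Its sum over the ports of $X'_\ell$ is $(\gamma_4+(q+1)\gamma_5)\bar u(\ell)$. Since $X$ and $X'$ are balanced, it follows that $Fx_\gamma(u)=x_{\gamma'}(u)$ for some $\gamma'$ that does not depend on $u$. The same is true of $\Pi$, which exchanges $(\gamma_2,\gamma_3)$ with $(\gamma_4,\gamma_5)$ and replaces $\gamma_1$ by $0$.

Apply the series of Lemma~\ref{lem:glue} to $x_{(1,0,0,0,0)}(u)$ and restrict to the ports of $Y$. Each term is a multiple of $u$ by a scalar independent of $u$. So for large $z$, the symmetric matrix $F_Y(z)$ acts as a scalar on $\ones^\perp$, which means that it lies in $\spanset\{I,J\}$.
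\end{proof}

\begin{lemma}\label{lem:balanced}
For every $k\ge2$ there is a balanced $k$-gadget with at most $k^8+7k^2$ vertices. It can be constructed in time polynomial in $k$.
\end{lemma}

\begin{proof}
Let $q_j=3^{2^j}$. We construct balanced $(q_j+2)$-gadgets $X_j$ with $15\le|X_j|\le q_j^4$, starting with Example~\ref{ex:petersen} as $X_0$. Given $X_j$, apply Lemma~\ref{lem:plane} with $q=q_j$ and cap $q-1$ ports. This leaves $q^2+2=q_{j+1}+2$ ports, and
\[|X_{j+1}|\le(q^2+q+1)(2|X_j|+14)\le6q^2|X_j|\le q^8=q_{j+1}^4.\]
Now take the least $j$ with $q_j+2\ge k$. Then $q_j\le k^2$, and we cap the at most $k^2$ surplus ports of $X_j$. The finite fields involved have at most $k^2$ elements, so all steps take time polynomial in $k$.
\end{proof}

\section{Cubic Graphs From Matrices}\label{sec:transfer}

Our cubic graph will have two parts. A \emph{core} has a response with the same eigenspaces as the given matrix. Long \emph{tails}, attached to the ports of the core, bring these eigenspaces to the bottom of the Laplacian spectrum and push all but $N$ graph vertices into the interior of the polytope.

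Attaching the same rooted graph at many places changes the eigenvalue equation only by a scalar function. This mechanism is known from rooted products \cite{GM} and graph decorations \cite{SA}. Doubly transitive groups and long paths were used in \cite{HSZZ} to give the second eigenvalue of a bounded degree graph high multiplicity.

\begin{lemma}\label{lem:core}
Let $M$ be a symmetric $N\times N$ matrix with positive even integer entries and all row sums equal to $D$. In time polynomial in $N$ and $D$, one can construct an $N$-gadget $H$ with the following property. For each $z>\rho(H)$ there are numbers $0<a<1$ and $s>D$ such that
\[F_H(z)=aI+(1-a^2)(sI-M)^{-1}.\]
\end{lemma}

\begin{proof}
Take $N$ copies of the balanced $(D+1)$-gadget $X$ of Lemma~\ref{lem:balanced}, and reserve one port in each. Join the other ports so that $M_{ij}$ new edges run between copies $i\ne j$, and $M_{ii}/2$ new edges have both ends in copy $i$. The result is an $N$-gadget $H$, whose ports are the reserved ones.

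Define two $0/1$ matrices with a row for each original port and $N$ columns. The $i$-th column of $S$ marks all ports of copy $i$, and the $i$-th column of $E$ marks its reserved port. With $\Pi$ as in Lemma~\ref{lem:glue},
\begin{gather*}
E^\top E=S^\top E=I,\qquad S^\top S=(D+1)I,\qquad S^\top\Pi S=M,\\
\Pi E=0,\qquad \Pi^2=I-EE^\top.
\end{gather*}
Fix $z>\rho(H)$. The matrix $F_X(z)\in\spanset\{I,J\}$ is positive definite with positive entries, so its inverse is $\alpha I-\beta J$ with $\alpha,\beta>0$. By Lemma~\ref{lem:glue}, the matrix
\[Y=\alpha I-\Pi-\beta SS^\top\]
is positive definite and $F_H(z)=E^\top Y^{-1}E$. In particular $\alpha I-\Pi$ is positive definite. As $1$ is an eigenvalue of $\Pi$, we get $\alpha>1$. Put
\[Q=(\alpha I-\Pi)^{-1}=\frac{EE^\top}{\alpha}+\frac{\alpha(I-EE^\top)+\Pi}{\alpha^2-1}.\]
Then $QE=E/\alpha$ and $S^\top QS=\alpha^{-1}I+(\alpha DI+M)/(\alpha^2-1)$. Therefore
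\[Z:=\beta^{-1}I-S^\top QS=\frac{sI-M}{\alpha^2-1}\]
for some real $s$. The matrices $Y$ and $Z$ are the two Schur complements of
\[\begin{bmatrix}Q^{-1}&S\\S^\top&\beta^{-1}I\end{bmatrix},\]
whose diagonal blocks are positive definite. Since $Y$ is positive definite, so is $Z$, and hence $s>D$. The Woodbury identity $Y^{-1}=Q+QSZ^{-1}S^\top Q$ now gives $F_H(z)=\alpha^{-1}I+\alpha^{-2}Z^{-1}$. This is the claim with $a=1/\alpha$.
\end{proof}

A \emph{diamond} is $K_4$ with one edge removed; it is a $2$-gadget. For $\ell\ge2$, take $\ell$ diamonds, the $j$-th having ports $u_j$ and $w_j$. Join $w_j$ to $u_{j+1}$ for $j<\ell$, and cap $w_\ell$. The resulting $1$-gadget $T$ is the \emph{tail of length $\ell$}. Its port is $u_1$, and we write $t$ for the tip of its cap. It has $4\ell+7$ vertices, and comparison with its average and maximum degrees gives
\begin{equation}\label{eq:rhoT}
3-\frac1{4\ell+7}\le\rho(T)<3.
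\end{equation}

\begin{lemma}\label{lem:tail}
Let $\rho(T)<z<3$, and let $\tau$ be the column of $R_T(z)$ indexed by $u_1$. Then $0<\tau(v)<\tau(t)$ for every vertex $v\ne t$, and
\[\tau(t)>\big(1+4\ell(3-z)\big)\,\tau(u_1).\]
\end{lemma}

\begin{proof}
The vector $\tau$ is positive and invariant under the automorphisms of $T$. At each vertex $v\ne u_1$, the three neighboring values sum to $z\tau(v)<3\tau(v)$, so one of them is smaller than $\tau(v)$. Hence every vertex is the start of a path to $u_1$ along which $\tau$ strictly decreases. In particular $\tau\ge\tau(u_1)$ everywhere.

Such a path from $t$ passes through the port of the cap, through all $u_j$ and $w_j$, and through one of the two middle vertices of each diamond. The two middle vertices have equal values. So $\tau(t)$ exceeds the values at all these vertices.

It remains to compare $t=c_3'$ with the other five prism vertices. Let $\xi,\eta,\zeta$ be the values of $\tau/\tau(t)$ at $c_1,c_1',c_3$. By symmetry, $\xi$ and $\eta$ are also its values at $c_2$ and $c_2'$. The equations at $c_3',c_1',c_3$ read
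\[z=2\eta+\zeta,\qquad z\eta=\xi+\eta+1,\qquad z\zeta=2\xi+1.\]
Solving them and using $1<z<3$, we find
\[1-\eta=\frac{(3-z)(z-1)}{4z-2}>0,\qquad 1-\zeta=\frac{z(3-z)}{2z-1}>0,\]
and $\xi=(z-1)\eta-1<1$. This proves the first claim.

For the second, sum the equation $((3I-A_T)\tau)(v)=(3-z)\tau(v)$ over the $4\ell+3$ vertices $v$ outside the first diamond. Only the edge $w_1u_2$ leaves this set, so
\[\tau(u_2)-\tau(w_1)=(3-z)\sum_v\tau(v)\ge4\ell(3-z)\tau(u_1).\]
Finally, $\tau(t)>\tau(u_2)$ and $\tau(w_1)\ge\tau(u_1)$.
\end{proof}

\begin{theorem}\label{thm:transfer}
Let $B$ be a symmetric $N\times N$ integer matrix with $N\ge2$ and $B\ones=0$, and let $W_2,\ldots,W_m$ be its eigenspaces in $\ones^\perp$, in increasing order of eigenvalue. There is a connected cubic graph $G$ with distinct vertices $t_1,\ldots,t_N$ such that the following hold for $2\le k\le m$.
\begin{enumerate}
\item The map $f\mapsto(f(t_1),\ldots,f(t_N))$ is an isomorphism $\Lambda_k\to W_k$, and $\lambda_k<1/10$.
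\item For bases that correspond under this map, $P(\Lambda_k)=P(W_k)$. The columns of all graph vertices other than $t_1,\ldots,t_N$ lie in the interior of this polytope. In particular, $\Lambda_k$ is clean if $W_k$ is.
\end{enumerate}
The graph can be constructed in time polynomial in $N$ and $\max_{i,j}|B_{ij}|$.
\end{theorem}

\begin{proof}
As in \cite[Lemma 3.1]{BS}, we obtain positive entries by perturbing a complete graph. Let $b=1+\max_{i,j}|B_{ij}|$ and $M=2(bJ-B)$. This matrix has positive even entries and row sums $D=2bN$. Since $|\theta_k|<bN$, its distinct eigenvalues are
\[D>-2\theta_2>\cdots>-2\theta_m,\]
with eigenspaces $\spanset\{\ones\},W_2,\ldots,W_m$. Let $H$ be the gadget of Lemma~\ref{lem:core}, with ports $p_1,\ldots,p_N$, and put $h=|H|$. Let $T$ be the tail of length $\ell=h^3$. We form $G$ by joining each $p_i$ to the port of its own copy $T_i$ of $T$, and we let $t_i$ be the tip of $T_i$. The graph $G$ is connected and cubic, and is constructed within the stated time.

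\emph{Step 1: separating the core from the tails.} Let $x$ be a positive unit Perron vector of $H$. Then
\[3-\rho(H)=\sum_{uv\in E(H)}(x_u-x_v)^2+\sum_i x_{p_i}^2.\]
Some vertex $v$ has $x_v^2\ge1/h$. Telescoping along a shortest path from $v$ to a port writes $x_v$ as a sum of at most $h$ terms whose squares occur on the right. By Cauchy--Schwarz, $3-\rho(H)\ge1/h^2$. Together with \eqref{eq:rhoT}, this gives
\begin{equation}\label{eq:gap}
\rho(T)-\rho(H)>\frac1{2h^2}.
\end{equation}

\emph{Step 2: the eigenvalues of $A_G$ above $\rho(T)$.} Let $z>\rho(T)$, so that both $R_T(z)$ and $R_H(z)$ are defined. Let $\tau$ be the column of $R_T(z)$ indexed by $u_1$, and let $g(z)=\tau(u_1)$. For a function $f$ on the vertices of $G$, write $x_i$ for its value at the port of $T_i$, and put $y_i=f(p_i)$. The equation $A_Gf=zf$ is equivalent to
\begin{equation}\label{eq:extend}
f(v)=\sum_iR_H(z)_{v,p_i}\,x_i\quad(v\in H),\qquad f(v)=\tau(v)\,y_i\quad(v\in T_i).
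\end{equation}
These equations imply $y=F_H(z)x$ and $x=g(z)y$. Conversely, any pair $x,y$ satisfying these two relations extends to a unique eigenfunction by \eqref{eq:extend}. So $f\mapsto x$ is an isomorphism
\begin{equation}\label{eq:kernel}
\ker(zI-A_G)\longrightarrow\ker\big(I-g(z)F_H(z)\big).
\end{equation}

By Lemma~\ref{lem:core}, $F_H(z)$ acts on the $\theta$-eigenspace of $M$ as a scalar $\varphi_\theta(z)>0$, and for fixed $z$ this scalar is strictly increasing in $\theta$. For fixed $\theta$, we have $\varphi_\theta(z)=w^\top F_H(z)w$ with $w$ a unit eigenvector of $M$. So $\varphi_\theta$ is continuous and strictly decreasing on $(\rho(H),\infty)$. The function $g$ is continuous and decreases strictly to $0$. It tends to $+\infty$ as $z\downarrow\rho(T)$, because the Perron vector of $T$ is nonzero at $u_1$.

Hence $g(z)\varphi_\theta(z)=1$ has exactly one solution $z_\theta>\rho(T)$, and $z_\theta$ is strictly increasing in $\theta$. By \eqref{eq:kernel}, the $m$ numbers $z_\theta$ are exactly the eigenvalues of $A_G$ above $\rho(T)$. Moreover, $f\mapsto x$ maps the $z_\theta$-eigenspace of $A_G$ isomorphically onto the $\theta$-eigenspace of $M$. The largest of these numbers is $z_D=3$. Thus, for $2\le k\le m$, we have $\lambda_k=3-z_{-2\theta_k}$, and $f\mapsto x$ is an isomorphism $\Lambda_k\to W_k$. Also $\lambda_k<3-\rho(T)<1/10$.

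Fix such a $k$ and put $z=3-\lambda_k$. By \eqref{eq:extend} and Lemma~\ref{lem:tail}, every $f\in\Lambda_k$ satisfies
\[f(t_i)=\gamma x_i,\qquad\text{where }\gamma=\frac{\tau(t)}{\tau(u_1)}>1+4\ell\lambda_k.\]
This proves (1).

\emph{Step 3: the other vertices.} For each vertex $v\notin\{t_1,\ldots,t_N\}$, we find coefficients $\kappa_{vi}\ge0$ with
\begin{equation}\label{eq:subconvex}
\sum_i\kappa_{vi}<1\qquad\text{and}\qquad f(v)=\sum_i\kappa_{vi}f(t_i)\quad\text{for all }f\in\Lambda_k.
\end{equation}
If $v\in T_i$, then $f(v)=(\tau(v)/\tau(t))f(t_i)$, and Lemma~\ref{lem:tail} gives \eqref{eq:subconvex}.

If $v\in H$, we take $\kappa_{vi}=R_H(z)_{v,p_i}/\gamma>0$, as \eqref{eq:extend} dictates. Let $\chi$ be the indicator vector of the ports of $H$. Then $(zI-A_H)\ones=\chi-\lambda_k\ones$, so
\[R_H(z)\chi=\ones+\lambda_kR_H(z)\ones.\]
By \eqref{eq:gap}, the operator norm of $R_H(z)$ is less than $2h^2$. So each entry of $R_H(z)\ones$ is less than $2h^2\sqrt h\le4\ell$. It follows that $\sum_i\kappa_{vi}\le(1+4\ell\lambda_k)/\gamma<1$.

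By \eqref{eq:subconvex}, the column of $v$ is a convex combination of the columns of $t_1,\ldots,t_N$ and the origin, with positive weight on the origin. The origin is interior to $P(W_k)$, so the column of $v$ is interior too. This proves (2).
\end{proof}

\section{Cubic Graphs From Polytopes}\label{sec:main}

Combining the two constructions gives our main result.

\begin{theorem}\label{thm:main}
For a polytope $P$ of positive dimension, the following are equivalent.
\begin{enumerate}
\item[(a)] $P$ is totally real.
\item[(b)] $P$ is affinely equivalent to an eigenpolytope of a connected graph with positive rational edge weights.
\item[(c)] $P$ is affinely equivalent to an eigenpolytope of a connected unweighted graph.
\item[(d)] $P$ is affinely equivalent to the Fiedler polytope of a connected unweighted cubic graph, and $\Lambda_2$ is clean.
\end{enumerate}
If $P$ is given as the convex hull of finitely many rational points, a graph as in \textup{(d)} can be computed in polynomial time.

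Moreover, for any totally real polytopes $P_2,\ldots,P_m$ of positive dimension, there is a connected cubic graph with $\lambda_m<1/10$ such that $\Lambda_k$ is clean and $P(\Lambda_k)\simeq P_k$ for all $2\le k\le m$.
\end{theorem}

\begin{proof}
The last statement follows by applying Theorem~\ref{thm:transfer} to the matrix of Lemma~\ref{lem:algebraic}. Its case $m=2$ is the implication (a)$\Rightarrow$(d). The implications (d)$\Rightarrow$(c)$\Rightarrow$(b) are immediate, and (b)$\Rightarrow$(a) is Lemma~\ref{lem:necessary}. For rational input, we use the matrix of Lemma~\ref{lem:rational} instead. Its order and the absolute values of its entries are polynomially bounded, so the construction of Theorem~\ref{thm:transfer} takes polynomial time.
\end{proof}

\begin{example}
The trapezoid $Q_s$ is an eigenpolytope of an unweighted graph if and only if $s$ is totally real. Thus $Q_2$, which is impossible on four vertices, is the Fiedler polytope of a cubic graph. So is $Q_{\sqrt2}$.
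\end{example}

\begin{corollary}\label{cor:fields}
For every totally real number field $K\subset\RR$, there is a connected cubic graph with $K\subseteq\QQ(\lambda_2)$.
\end{corollary}

\begin{proof}
Write $K=\QQ(s)$ with $s>0$, and realize $Q_s$ as a Fiedler polytope. The space $\Lambda_2$ has a basis over $\QQ(\lambda_2)$, so $s\in\QQ(\lambda_2)$ by Example~\ref{ex:trapezoid}.
\end{proof}

The graphs constructed above have many triangles, but these can be removed. We use two facts about a uniformly random $n$-fold lift of a fixed connected $r$-regular graph, where $r\ge3$ and $n\to\infty$. First, for each $\varepsilon>0$, with probability tending to one, all adjacency eigenvalues on the orthogonal complement of the functions pulled back from the base are at most $2\sqrt{r-1}+\varepsilon$ \cite{Bor,BC}. Second, the numbers of cycles of each length less than a fixed $g$ converge to independent Poisson variables \cite{GJR}. In particular, the probability that the girth is at least $g$ has a positive limit.

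\begin{corollary}\label{cor:girth}
Let $P_2,\ldots,P_m$ be totally real polytopes of positive dimension, and let $r,g\ge3$. There are infinitely many connected $r$-regular graphs of girth at least $g$ with $P(\Lambda_k)\simeq P_k$ for all $2\le k\le m$.
\end{corollary}

\begin{proof}
Let $G$ be the cubic graph of Theorem~\ref{thm:main}, and let $G'$ be its Cartesian product with $K_{r-2}$. Then $G'$ is $r$-regular. Any nonzero Laplacian eigenvalue of $K_{r-2}$ is at least $2$, so the eigenspaces of $G'$ with eigenvalue below $1/10$ are pulled back from $G$. Since
\[r-2\sqrt{r-1}\ge3-2\sqrt2>1/10,\]
the two facts above provide arbitrarily large lifts of $G'$ of girth at least $g$ for which the same is true. These lifts are connected, because the eigenvalue $0$ remains simple. Pulling back an eigenspace only repeats columns, so it does not change the polytope.
\end{proof}

\begin{remark}\label{rem:sharp}
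The degree in Theorem~\ref{thm:main} cannot be lowered, since the eigenspaces of paths and cycles have dimension at most two. The number of graph vertices cannot be bounded in terms of the dimension and the number of vertices of $P$. Indeed, the trapezoids $Q_1,Q_2,Q_3,\ldots$ are pairwise inequivalent, while there are only finitely many graphs of each order. The polynomial in our running time has large degree, and we have not tried to optimize it.
\end{remark}

\begin{remark}
We close this section by comparing Theorem~\ref{thm:main} with the nearest earlier results. Izmestiev \cite{Izm} obtains every polytope from the second eigenspace of a Colin de Verdi\`ere matrix of its edge graph. That matrix has real edge weights and a diagonal that depend on the geometry, and the degrees are at least the dimension. The construction of \cite{BS} uses a true Laplacian, but it needs weights and a dense graph. Both apply to all real polytopes, which by Lemma~\ref{lem:necessary} is possible only with irrational entries. Winter \cite{Win} shows that edge-transitive polytopes come from the second eigenvalue of their unweighted edge graphs.

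On the arithmetic side, every totally real algebraic integer is an adjacency eigenvalue of a graph \cite{Est}, and even of a tree \cite{Sal}. Those theorems prescribe one eigenvalue and necessarily use unbounded degrees. Theorem~\ref{thm:main} prescribes the geometry of eigenspaces and their place in the spectrum, and leaves the eigenvalues free.
\end{remark}

\section{Hardness for Unweighted Graphs}\label{sec:complexity}

Let $G$ be a connected graph on $n$ vertices with $m\ge3$ eigenspaces. Order them arbitrarily with $\Lambda_1$ first, and let $\Lambda$ be the last one. An \emph{extremal design} is a nonempty proper set of vertices that is the support of a nonnegative vector orthogonal to all eigenspaces other than $\Lambda_1$ and $\Lambda$. These are the positively weighted $(m-1)$-graphical designs of \cite{BS}. We need the following case of Gale duality, and two facts about polytopes.

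\begin{lemma}[{\cite{BT}, \cite[Theorem 5.3]{BS}}]\label{lem:gale}
The inclusion-minimal extremal designs are in bijection with the facets of $P(\Lambda)$. The design of a facet consists of the graph vertices whose columns do not lie on that facet. In particular, it has at most $n-\dim\Lambda$ vertices.
\end{lemma}

\begin{lemma}[\cite{CKM,Dye,Lin}; see {\cite[Section 6]{BS}}]\label{lem:polyhard}
For a polytope given as the convex hull of finitely many rational points, it is NP-hard to decide whether some facet is not a simplex, and it is \#P-hard to count the facets.
\end{lemma}

The reductions of \cite[Theorems 6.3, 6.5, 6.7]{BS} produce weighted complete graphs. Because our graphs have polynomial size and a clean eigenspace, the same reductions now work without weights. We also treat the order by increasing Laplacian eigenvalue, which is the one used in \cite{CT}.

\begin{theorem}\label{thm:hard}
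Consider either of the following two kinds of input.

\textbf{Input A:} A connected unweighted cubic graph on $n$ vertices, with its eigenspaces ordered so that $\Lambda=\Lambda_2$ is last.

\textbf{Input B:} A connected unweighted $(n-4)$-regular graph on $n$ vertices, with its eigenspaces ordered by increasing eigenvalue.

\noindent For each kind of input,
\begin{enumerate}
\item it is NP-hard to decide whether there is an extremal design with fewer than $n-\dim\Lambda$ vertices;
\item it is NP-hard to find an extremal design of minimum cardinality;
\item it is \#P-hard to count the minimal extremal designs.
\end{enumerate}
\end{theorem}

\begin{proof}
Given a rational polytope $P$ of dimension $d\ge1$, compute the cubic graph $G$ of Theorem~\ref{thm:main}(d). Then $\dim\Lambda_2=d$, and $\Lambda_2$ is clean. By Lemma~\ref{lem:gale}, a facet of $P$ with $j$ vertices corresponds to a minimal extremal design with exactly $n-j$ vertices. The facet is a simplex precisely when $j=d$. So the smallest extremal design has fewer than $n-d$ vertices if and only if some facet is not a simplex. Also, the number of minimal extremal designs is the number of facets. Lemma~\ref{lem:polyhard} gives all three claims for Input A.

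For Input B, pass to the complement of $G$. If $L$ is the Laplacian of $G$, then the complement has Laplacian $nI-J-L$. The eigenvalues of $L$ are at most $6<n$. So the complement is connected and has the same eigenspaces as $G$, with the order of the nontrivial ones reversed. Its last eigenspace is the space $\Lambda_2$ of $G$, and it therefore has the same extremal designs.
\end{proof}

We do not know whether these problems remain hard when the graph is cubic and, at the same time, the eigenspaces are ordered by increasing eigenvalue.

\end{document}
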